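\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PAut}{\mathrm{PAut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{An elementary classification of the non-standard irreducible cyclic codes of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cU$ be a subgroup of order $n$ of $\F_{q^2}^*$ that is not contained in $\F_q$. The pair $(n,q)$ is called {\em non-standard\/} if $\cU$ is preserved by some $\F_q$-linear map other than $x\mapsto ux$ and $x\mapsto ux^q$ with $u\in\cU$. These pairs describe the two-dimensional irreducible cyclic codes with unexpected permutation automorphisms. Hollmann classified them by combining Dickson's list of the subgroups of $\PGL(2,q)$ with a theorem of Brison and Nogueira. We give a short proof of the whole classification, automorphism groups included, that uses neither result. A non-standard map yields an identity $(1+cX)^{d-1}=1+c^qX^{d-1}$ with $c\neq0$, where $d=n/\gcd(n,q-1)$. For $d\geq3$, this identity singles out a subfield, and a count of norms shows that $\cU$ contains all non-zero elements of that subfield.
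\end{abstract}

\section{Introduction}
Every cyclic code is preserved by the cyclic shift and by the Frobenius permutation of its coordinates. For an irreducible cyclic code, these two permutations typically generate the full permutation automorphism group, and one would like to know all the exceptions. Following \cite{H22}, we call the exceptions {\em non-standard\/} irreducible cyclic codes, or {\em NSIC-codes\/}.

In dimension two, the problem goes back to the work of Brison and Nogueira \cite{BN1,BN2,BN3} on multiplicative groups whose elements can be listed by a linear recurrence. They solved it for fields of size $p^k$ with $p$ prime and $k\leq4$. Hollmann \cite{H08,H22} found the connection with codes and completed the classification for all fields. His proof attaches a subgroup of $\PGL(2,q)$ to a non-standard automorphism and identifies it in Dickson's list \cite{Di}, with a separate treatment of orbits of sizes 3, 4, and 5. It then descends to a subfield, where a theorem of Brison and Nogueira \cite[Theorem~2.4]{BN3} applies. More recently, Feng, Hollmann, Li, and Xiang \cite{FHLX} classified the NSIC-codes of all dimensions, using Aschbacher's theorem and the classification of finite simple groups.

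Here we prove the two-dimensional classification \cite[Theorem~VIII.1]{H22} from the basic properties of finite fields. The argument consists of differentiating one polynomial identity, inspecting one binomial coefficient, and using the fact that a quadratic has at most two zeros. The theorem of Brison and Nogueira comes out as a corollary.

Two of our tools are borrowed. Studying a map $x\,h(x^{q-1})$ through its effect on roots of unity is a standard method for permutation polynomials; see Zieve \cite{Z1,Z2}, where the fractional linear map in our Step~1 also occurs. The exceptional role of the degrees $p^k+1$ is familiar from the automorphisms of Fermat curves \cite{Le}, and the vanishing of binomial coefficients is used to detect these degrees in \cite{HKLP}.

Section~\ref{Snot} fixes the notation and gives a criterion for a linear map to preserve a subgroup. Section~\ref{Scodes} recalls the translation to codes and sequences. In Section~\ref{Sknown} we verify the known examples, and in Section~\ref{Sclass} we prove that there are no others. Section~\ref{Sdis} compares the proof with the earlier one.

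\section{\label{Snot}Notation and preliminaries}
Let $q$ be a power of a prime $p$, and let $n$ be coprime to $q$ with $m=\ord_n(q)=2$; thus $n$ divides $q^2-1$ but not $q-1$. We write $\cU=\langle\xi\rangle$ for the subgroup of order $n$ of $\F_{q^2}^*$, and $\bar x=x^q$ for $x\in\F_{q^2}$. Put
\[ e=\gcd(n,q-1),\qquad d=n/e\geq2. \]
The number $d$ is known as the {\em $q$-order\/} of $\xi$. The endomorphism $u\mapsto u^{q-1}$ of $\cU$ has kernel $\cA=\cU\cap\F_q^*$ of order $e$. So its image
\[ \cD=\{u^{q-1}\mid u\in\cU\}\subseteq\cU \]
is the group of $d$-th roots of unity. Every $z\in\cD$ satisfies $z^{q+1}=1$, hence
\begin{equation}\label{Ed}
d\mid q+1,\qquad \bar z=z^{-1}\quad(z\in\cD).
\end{equation}

Let $\cL(n,q)$ be the set of $\F_q$-linear maps $L$ on $\F_{q^2}$ with $L(\cU)=\cU$. Such maps are invertible because $\cU$ contains the basis $(1,\xi)$, so $\cL(n,q)$ is a group. We regard $\cU$ as a subgroup of $\cL(n,q)$, acting by multiplication.

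Each $\F_q$-linear map on $\F_{q^2}$ has a unique expression
\begin{equation}\label{EL}
L(x)=ax+b\bar x\qquad(a,b\in\F_{q^2}).
\end{equation}
The relation $\bar aL(x)-b\overline{L(x)}=(a\bar a-b\bar b)x$ shows that $L$ is invertible if and only if $a\bar a\neq b\bar b$. The map $L$ is {\em standard\/} if $ab=0$. There are $2n$ standard maps in $\cL(n,q)$, namely $x\mapsto ux$ and $x\mapsto u\bar x$ with $u\in\cU$. The pair $(n,q)$ is {\em non-standard\/} if $\cL(n,q)$ has any further element.

\begin{lem}\label{Lcrit}
An invertible map (\ref{EL}) belongs to $\cL(n,q)$ if and only if $a+bz\in\cU$ for all $z\in\cD$.
\end{lem}
\begin{IEEEproof}
For $u\in\cU$, we have $L(u)=u(a+bu^{q-1})$.
\end{IEEEproof}

Finally, suppose that $q=r^t$ with $t$ odd. Then $\F_{r^2}\subseteq\F_{q^2}$, and $\bar x=x^r$ on $\F_{r^2}$. So restriction to $\F_{r^2}$ identifies the invertible maps (\ref{EL}) having $a,b\in\F_{r^2}$ with the invertible $\F_r$-linear maps on $\F_{r^2}$. We denote this group of maps on $\F_{q^2}$ by $\GL(2,r)$.

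\section{\label{Scodes}Cyclic codes and recurring sequences}
The two correspondences in this section are due to Hollmann \cite{H08,H22}. They serve only to interpret the classification.

Let $\Tr(x)=x+\bar x$. The (non-degenerate) irreducible cyclic code $C_{n,q}$ consists of the words $(\Tr(\alpha\xi^i))_{i=0}^{n-1}$ with $\alpha\in\F_{q^2}$. We write $\PAut(C_{n,q})$ for its group of permutation automorphisms.

\begin{prop}\label{Pcode}
We have $\PAut(C_{n,q})\cong\cL(n,q)$, and $C_{n,q}$ is an NSIC-code if and only if $(n,q)$ is non-standard.
\end{prop}
\begin{IEEEproof}
A code and its dual have the same permutation automorphisms. The dual of $C_{n,q}$ is the kernel of the linear surjection $\F_q^n\to\F_{q^2}$ that sends the $i$-th unit vector to $\xi^i$. A permutation $\pi$ preserves this kernel exactly when it induces a linear map on the quotient, that is, when $\xi^i\mapsto\xi^{\pi(i)}$ extends to an element of $\cL(n,q)$. The shift and the Frobenius permutation correspond to $x\mapsto\xi x$ and $x\mapsto\bar x$, which generate the group of standard maps in $\cL(n,q)$.
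\end{IEEEproof}

Similarly, the sequences in $\F_{q^2}$ that satisfy the recurrence with characteristic polynomial $(X-\xi)(X-\bar\xi)$ are given by $s_k=a\xi^k+b\bar\xi^k=L(\xi^k)$. Such a sequence runs through $\cU$ exactly when $L\in\cL(n,q)$, and it is then a geometric progression exactly when $ab=0$. So the non-standard pairs also describe the non-standard subgroups of Brison and Nogueira for irreducible recurrences of order two.

\section{\label{Sknown}The known non-standard pairs}
There are two families of examples \cite{H22}, and we check both directly. The first is the {\em equally-spaced\/} family.

\begin{prop}\label{Pes}
The pairs with $m=d=2$ are the pairs $(2e,q)$ for which $e\mid q-1$ and both $q$ and $(q-1)/e$ are odd. Such a pair has $\cL(2e,q)\cong\Z_e\wr S_2$, and it is non-standard if and only if $2e>4$.
\end{prop}
\begin{IEEEproof}
The conditions on $e$ and $q$ say that $\gcd(2e,q)=1$ and $\gcd(2e,q-1)=e$. They imply that $2e$ divides $q^2-1$ but not $q-1$. This proves the first claim.

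Now $\cU=\cA\cup\cA\xi$ with $\cA\subseteq\F_q^*$. So an invertible linear map preserves $\cU$ exactly when it sends one of $1,\xi$ into $\cA$ and the other into $\cA\xi$. These maps form the group $\cA\wr S_2$ of order $2e^2$, which exceeds $2n=4e$ exactly when $e>2$.
\end{IEEEproof}

The second family starts from the {\em primitive\/} pairs $(r^2-1,r)$. In the terminology of \cite{H22}, a pair $(n,q)$ with $m=2$ is {\em lifted\/} by replacing $q$ with an odd power of $q$, and {\em extended\/} by multiplying $n$ by a divisor of $(q-1)/e$.

\begin{prop}\label{Pprim}
Let $r\geq3$ be a prime power, let $q=r^t$ with $t$ odd, and let $n=f(r^2-1)$ with $f\mid(q-1)/(r-1)$. Then $m=2$, $d=r+1$, and $\cU\cdot\GL(2,r)\subseteq\cL(n,q)$. The pair $(n,q)$ is non-standard, and it arises from $(r^2-1,r)$ by one lift and one extension.
\end{prop}
\begin{IEEEproof}
Since $t$ is odd, $n$ divides $(q-1)(r+1)$, which divides $q^2-1$. Moreover,
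\[ \frac{q-1}{r-1}=1+r+\cdots+r^{t-1}\equiv1\pmod{r+1}. \]
Hence $e=f(r-1)$, $d=r+1$, and $m=2$. The case $f=1$ shows that the extensions of the lifted pair $(r^2-1,q)$ are precisely the pairs in the statement.

We have $\cD\subseteq\F_{r^2}^*\subseteq\cU$. If the map (\ref{EL}) is in $\GL(2,r)$ and $z\in\cD$, then $a+bz$ lies in $\F_{r^2}$, and it is non-zero because $a\bar a\neq b\bar b$. So $\GL(2,r)\subseteq\cL(n,q)$ by Lemma~\ref{Lcrit}. Finally, if $c$ generates $\F_{r^2}^*$, then $c\bar c$ has order $r-1>1$, so $x\mapsto x+c\bar x$ is a non-standard element of $\GL(2,r)$.
\end{IEEEproof}

\section{\label{Sclass}Classification for $m=2$}
We can now prove Hollmann's theorem.

\begin{teor}\label{Tmain}
The non-standard pairs $(n,q)$ with $\ord_n(q)=2$ are exactly the following.
\begin{enumerate}
\item The pairs with $n=2e>4$, where $e\mid q-1$ and both $q$ and $(q-1)/e$ are odd. They have $d=2$ and $\cL(n,q)\cong\Z_e\wr S_2$.
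\item The pairs with $n=f(r^2-1)$ and $q=r^t$, where $r\geq3$ is a prime power, $t$ is odd, and $f\mid(q-1)/(r-1)$. These are the primitive pairs ($t=f=1$) and the pairs obtained from them by lifting and extension. They have $d=r+1$ and $\cL(n,q)=\langle\xi\rangle\,\GL(2,r)$.
\end{enumerate}
\end{teor}
\begin{IEEEproof}
By Section~\ref{Sknown}, the listed pairs are non-standard with the stated values of $d$, and the case $d=2$ is settled. So let $d\geq3$, and let $L(x)=ax+b\bar x$ be any non-standard element of $\cL(n,q)$. Put $c=b/a$. Then $c\neq0$, and $c\bar c\neq1$ since $L$ is invertible. The proof has four steps.

\smallskip\noindent
1. (A binomial identity) Let $z\in\cD$. By Lemma~\ref{Lcrit}, we have $a+bz\in\cU$, so by (\ref{Ed}),
\[ \frac{\bar az+\bar b}{a+bz}=z\,(a+bz)^{q-1}\in\cD. \]
Thus $(\bar az+\bar b)^d=(a+bz)^d$ for each of the $d$ zeros $z$ of $X^d-1$. Hence there is a constant $\kappa$ such that
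\begin{equation}\label{E1}
(\bar aX+\bar b)^d-(a+bX)^d=\kappa(X^d-1).
\end{equation}
Differentiate and divide by $d$, which is prime to $p$:
\begin{equation}\label{E2}
\bar a(\bar aX+\bar b)^{d-1}-b(a+bX)^{d-1}=\kappa X^{d-1}.
\end{equation}
Multiplying (\ref{E2}) by $\bar aX+\bar b$ and subtracting $\bar a$ times (\ref{E1}) gives
\[ (a\bar a-b\bar b)(a+bX)^{d-1}=\kappa(\bar a+\bar bX^{d-1}). \]
The constant term on the left is non-zero. Dividing each side by its constant term, we obtain
\begin{equation}\label{Ekey}
(1+cX)^{d-1}=1+\bar cX^{d-1}.
\end{equation}

\smallskip\noindent
2. (The subfield) Write $d-1=rs$, where $r$ is a power of $p$ (possibly 1) and $p\nmid s$. The left side of (\ref{Ekey}) equals $(1+c^rX^r)^s$, in which $X^r$ has coefficient $sc^r\neq0$. Comparison with the right side gives
\[ d-1=r\qquad\text{and}\qquad c^r=c^q. \]
In particular, $r\geq2$. Also $c^{r^2}=c^{q^2}=c$, so $c\in\F_{r^2}$. Since $c\bar c=c^{r+1}$ is an element of $\F_r$ other than 0 and 1, we have $r\geq3$.

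Next, write $q=r^tw$, where $w$ is a power of $p$ with $1\leq w<r$. By (\ref{Ed}), we have
\[ -1\equiv q\equiv(-1)^tw\pmod{r+1}. \]
In the given range for $w$, this forces $t$ to be odd and $w=1$. So $q=r^t$ with $t$ odd.

\smallskip\noindent
3. (Counting norms) We show that $\cH=\cU\cap\F_{r^2}^*$ is all of $\F_{r^2}^*$. The norm $N(x)=x^{r+1}=x\bar x$ from $\F_{r^2}^*$ to $\F_r^*$ has kernel $\cD$, which is contained in $\cH$. By Lemma~\ref{Lcrit}, $\cH$ also contains the elements
\[ h_z=\frac{a+bz}{a+b}=\frac{1+cz}{1+c}\qquad(z\in\cD). \]
For a given $\lambda$, the condition $N(h_z)=\lambda$ reads
\[ (1+cz)(z+\bar c)=\lambda N(1+c)\,z. \]
This is a quadratic equation in $z$ with leading coefficient $c\neq0$, so it has at most two solutions. Therefore the subgroup $N(\cH)$ of $\F_r^*$ has at least $(r+1)/2$ elements. That is more than half of $\F_r^*$, so $N(\cH)=\F_r^*$, and
\[ |\cH|=|\cD|\cdot|N(\cH)|=r^2-1. \]

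\smallskip\noindent
4. (The length and the group) By Step~3, $r^2-1$ divides $n=(r+1)e$. So $e=f(r-1)$ for some integer $f$, and $e\mid q-1$ gives $f\mid(q-1)/(r-1)$. Thus $(n,q)$ is as in case~2).

Both $a+b=L(1)$ and $1+c\in\F_{r^2}^*$ lie in $\cU$, hence so does their quotient $a$. Therefore $L(x)=a(x+c\bar x)$ belongs to $\cU\cdot\GL(2,r)$. Here $r=d-1$ does not depend on $L$, and the standard elements of $\cL(n,q)$ also belong to $\cU\cdot\GL(2,r)$. Together with Proposition~\ref{Pprim}, this shows that $\cL(n,q)=\cU\cdot\GL(2,r)$.
\end{IEEEproof}

By Proposition~\ref{Pcode}, the theorem lists all NSIC-codes of dimension two, with their permutation automorphism groups. It also contains the result from \cite{BN3} on which the earlier proof depended, in the form quoted in \cite{H22}.

\begin{cor}[Brison and Nogueira]\label{CBN}
A non-standard pair with $m=2$ and $d=q+1$ has $n=q^2-1$.
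\end{cor}
\begin{IEEEproof}
As $d\geq3$, we are in case~2) of Theorem~\ref{Tmain} with $r=q$, so $t=f=1$.
\end{IEEEproof}

\section{\label{Sdis}Discussion and conclusions}
We have derived the classification for $m=2$ from the observation that a single non-standard map places the whole set $a+b\cD$ inside $\cU$. Taking $(q-1)$-th powers of the elements of this set leads to (\ref{Ekey}), from which the subfield is read off. This replaces Dickson's list, the separate analysis of $d=3,4,5$, and the determination of a field of definition in \cite{H08,H22}. Taking norms of the same elements replaces the appeal to \cite[Theorem~2.4]{BN3}. We claim no priority for that step on its own, since Corollary~\ref{CBN} is known and we have not compared our count with the original proof in \cite{BN3}. The general theorems on lifting and extension are not needed either, because Lemma~\ref{Lcrit} verifies the examples directly.

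The method relies on the fact that $d$ points on a projective line are the zeros of one polynomial of degree $d$, unique up to a scalar. This is what gives (\ref{E1}). For $m\geq3$, the points spanned by $\cU$ no longer form a hypersurface, and our argument does not apply to the higher-dimensional cases of \cite{FHLX}.

\end{document}
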